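# Mixed states of rotating quantum droplets in a harmonic potential, for every atom number and trap frequency

Claude

*Autonomous unpublished manuscript*

## Abstract

We examine a two-dimensional quantum droplet that rotates in a harmonic potential of frequency $\omega$. Numerical studies indicate that beyond some angular momentum $L_c$ the internal state of the droplet stops changing, and any further angular momentum goes into the center of mass. We prove this for every atom number $N$ and every $\omega$, and also for two independent components with any population imbalance. The main step is to show that two droplets rotating at the trap frequency always bind. For the symmetric droplet we also prove that $L_c=0$ for small $N$, and that $L_c$ grows at least as $N^2$ for large $N$. In a strong trap, pure center-of-mass rotation ends between $N\omega=3\pi/(2\sqrt e)\approx2.86$ and $N\omega=\pi$, below the earlier estimate $N\omega\approx4$.

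## I. Introduction

The way a harmonically trapped condensate carries angular momentum depends on the sign of its interactions. A repulsive gas forms vortices and expands without limit as the rotation frequency $\Omega$ approaches $\omega$ [1]. An attractive gas moves its center of mass instead [2].

Quantum droplets [3] are attractive at low density and repulsive at high density, so they may do both. Nikolaou, Kavoulakis, and Ögren [4] minimized the energy numerically at fixed angular momentum $L$, for a few values of $N$ at $\omega=0.05$. Small droplets moved their center of mass. Larger ones admitted vortices up to a critical $L$, and then entered a "mixed" state, in which the vortex-carrying droplet orbits the trap center. The authors concluded that this behavior at large $L$ is universal. They also estimated that vortices first become favorable at $N\omega\approx4$, a value quoted again in Ref. [5].

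Later work treated $\Omega=\omega$ numerically and within the Wigner–Seitz approximation [6,7], and Ref. [6] found $L_c/N$ to be approximately linear in $N$. On the mathematical side, Carles, Dinh, and Hajaiej [8] studied minimizers of the same functional and their stability, including the case $\Omega=\omega$. We know of no result, there or elsewhere, that covers this case for all $N$ and $\omega$.

The obstacle is fission. At $\Omega=\omega$ nothing confines the droplet, and it might lower its energy by separating into distant fragments. The dispersion relation need then never become linear. For purely attractive power laws, fission is excluded by rescaling the amplitude [9,10], and for a nonrotating droplet by rescaling lengths. Here the first method fails because the nonlinear term changes sign, and the second because $\omega$ fixes a length.

We exclude fission through the attraction between the dilute tails of two droplets. Tail overlaps have been used to prove binding before, e.g., in Ref. [11], on the basis of sharp decay estimates. Such estimates are not available for an unknown vortex configuration. We avoid them by averaging over the separation with an exponential weight.

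Section II contains the model and Sec. III the proof of binding. Section IV derives the mixed state, and Sec. V examines its dependence on the atom number. We discuss physical units in Sec. VI and summarize in Sec. VII.

## II. Model

We use the dimensionless model of Ref. [4]. With $n=|\Psi|^2$, $\int n=N$, and $\rho=|\mathbf r|$, the energy is

$$E[\Psi]=\int\left(\tfrac12|\nabla\Psi|^2+\tfrac12\omega^2\rho^2n+F(n)\right)d^2r,\qquad F(n)=\tfrac12n^2\ln\frac n{\sqrt e}.\tag1$$

The dispersion relation $E(L)$ is its infimum at fixed $N$ and fixed $L[\Psi]=\langle\Psi,\hat L\Psi\rangle$. The minimizers of $E$ at fixed $N$ alone are called *nonrotating states*. By the maximum principle they are positive up to a constant phase, so they have $L=0$.

In the frame that rotates at $\Omega=\omega$ the energy is

$$G=E-\omega L=K+U,\qquad K=\langle\Psi,H\Psi\rangle,\qquad U=\int F(n).\tag2$$

Here $H=\frac12(-i\nabla-\mathbf A)^2$ with $\mathbf A=\omega(-y,x)$, and its spectrum consists of the Landau levels $(2j+1)\omega$. We denote by $I(N)$ the infimum of $G$ over states with $N$ atoms and finite $K$. From now on a *ground state* means a minimizer of $G$. The functional $G$ is invariant under the magnetic translations

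$$(T_{\mathbf d}\Psi)(\mathbf r)=e^{i\mathbf A(\mathbf d)\cdot\mathbf r}\,\Psi(\mathbf r-\mathbf d).$$

We call $K^{1/2}$ the energy norm. By the diamagnetic and Sobolev inequalities it controls the $H^1$ norm of $|\Psi|$, and hence every $L^p$ norm with $2\le p<\infty$. The symbol $\|\cdot\|$ denotes the $L^2$ norm.

The following elementary facts are used below. First,

$$G\ge K-\frac N{2\sqrt e},\qquad G[\sqrt t\,\Psi]=tK+t^2U+\tfrac12t^2\ln t\int n^2.\tag3$$

Second, two trial states placed far apart give

$$I(N_1+N_2)\le I(N_1)+I(N_2).\tag4$$

Third, the states $\rho^me^{im\theta}e^{-\omega\rho^2/2}$, normalized to $N$, have $K=\omega N$. For large $m$ their density is below $\sqrt e$ everywhere, so $U<0$ and

$$I(N)<\omega N.\tag5$$

Finally, the Gaussian $m=0$ has

$$\frac GN=\omega+\frac\lambda4(\ln\lambda-1),\qquad\lambda=\frac{N\omega}\pi.\tag6$$

## III. Binding of droplets that rotate at the trap frequency

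### A. Tails of a ground state

**Lemma 1.** *A ground state is continuous, tends to zero at infinity, and does not vanish on any open set. Moreover, $\int e^{k\rho}n<\infty$ for every $k$.*

*Proof.* A ground state satisfies $(H-\mu)\Psi=-V\Psi$ with $V=n\ln n$. Remove $\epsilon$ atoms and put them in a distant Gaussian. Equations (3), (4), and (6) give

$$I(N)\le I(N)+(\omega-\mu)\epsilon+\frac\omega{4\pi}\epsilon^2\ln\epsilon+O(\epsilon^2).$$

This is impossible for small $\epsilon$ unless $\mu<\omega$.

Mehler's formula for $e^{-tH}$ [12] therefore bounds the modulus of the kernel of $(H-\mu)^{-1}$ by $g(\mathbf r-\mathbf r')$, where

$$g(\mathbf r)=\int_0^\infty\frac{\omega e^{\mu t}}{2\pi\sinh\omega t}\,e^{-\frac12\omega\rho^2\coth\omega t}\,dt.$$

Since $\mu<\omega$, we have $g\in L^2$ and $C_k=\int e^{k\rho}g<\infty$ for every $k$. Also $V\Psi\in L^2$, and

$$|\Psi|\le g*|V\Psi|.\tag7$$

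A convolution of two $L^2$ functions is bounded and tends to zero at infinity. Hence so do $\Psi$ and $V$. Continuity follows from elliptic regularity.

Choose $R$ such that $C_k|V|\le\frac12$ for $\rho>R$, and let $\chi=\min(e^{k\rho},M)$. Since $\chi(\mathbf r)\le e^{k|\mathbf r-\mathbf r'|}\chi(\mathbf r')$, Young's inequality gives

$$\|\chi\Psi\|\le C_k\|\chi V\Psi\|\le\tfrac12\|\chi\Psi\|+C_ke^{kR}\|V\Psi\|.\tag8$$

Letting $M\to\infty$ proves the exponential bound.

Locally $|\nabla^2\Psi|\le C(|\Psi|+|\nabla\Psi|)$. By the unique continuation theorem [13], a solution of this inequality that vanishes on an open set vanishes identically. ∎

### B. Attraction between two droplets

Two droplets attract where both are dilute, but may repel where the tail of one overlaps the interior of the other. We now show that the attraction wins for some separation.

**Lemma 2.** *If ground states exist for $N_1>0$ and $N_2>0$, then $I(N_1+N_2)<I(N_1)+I(N_2)$.*

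*Proof.* Let $\Psi_1,\Psi_2$ be these states. For each $\mathbf d$, choose a phase $\alpha$ such that $\Phi=e^{i\alpha}T_{\mathbf d}\Psi_2$ satisfies $\mathrm{Re}\langle\Psi_1,\Phi\rangle=0$. Both states $\Psi_1\pm\Phi$ then contain exactly $N_1+N_2$ atoms. The cross term in $K$ cancels in the average over the sign, so

$$I(N_1+N_2)-I(N_1)-I(N_2)\le\Delta(\mathbf d)\equiv\int W\,d^2r,\tag9$$

$$W=\tfrac12\left[F(a+b+c)+F(a+b-c)\right]-F(a)-F(b).$$

Here $a=n_1(\mathbf r)$, $b=n_2(\mathbf r-\mathbf d)$, and $c=2\,\mathrm{Re}\,\Psi_1^*\Phi$, so that $c^2\le4ab$.

Suppose that $a,b\le M$. All arguments of $F$ lie in $[0,4M]$, where $F''=1+\ln n\le\kappa\equiv1+\ln4M$. Taylor's formula in $c$, together with

$$F(a+b)-F(a)-F(b)=\int_0^a\!\!\int_0^bF''(s+t)\,ds\,dt,$$

gives

$$W\le\tfrac12\kappa c^2+\kappa ab.\tag{10}$$

If $a,b\le\delta\equiv1/(4e^2)$, we may take $\kappa=-1$, and then $W\le-ab$. Since both densities are bounded, there is a constant $C$ such that everywhere

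$$W\le ab\left[-1+C\,\mathbb 1_{a>\delta}+C\,\mathbb 1_{b>\delta}\right].$$

Now multiply Eq. (9) by $e^{kd_x}$ and integrate over $\mathbf d$. The integrals factorize:

$$\int e^{kd_x}\Delta(\mathbf d)\,d^2d\le Z_1Z_2\left[-1+C(p_1+p_2)\right].\tag{11}$$

Here $Z_1=\int e^{kx}n_1$ and $Z_2=\int e^{-kx}n_2$ are finite by Lemma 1, and $p_j$ is the fraction of $Z_j$ that comes from the set $\{n_j>\delta\}$.

These sets lie in some disk of radius $R$. By Lemma 1 the half-plane $x>R+1$ contains a positive number of atoms, and therefore

$$p_1\le e^{-k}N_1\Big/\!\int_{x>R+1}n_1\;\longrightarrow\;0\qquad(k\to\infty).$$

The half-plane $x<-R-1$ gives $p_2\to0$ in the same way. The right side of Eq. (11) is thus negative for large $k$, and $\Delta(\mathbf d)<0$ for some $\mathbf d$. ∎

### C. Existence of the ground state

**Theorem 1.** *For all $N>0$ and $\omega>0$, every minimizing sequence of $G$ has a subsequence that, after magnetic translations, converges in the energy norm to a ground state. Furthermore, $I(N_1+N_2)<I(N_1)+I(N_2)$ for all $N_1,N_2>0$.*

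*Proof.* We use concentration compactness [14]. By Eq. (3), a minimizing sequence $\Psi^{(j)}$ is bounded in the energy norm.

Suppose that the largest number of atoms in a unit disk tends to zero. Lions's lemma [14] then gives $\Psi^{(j)}\to0$ in $L^p$ for $2<p<\infty$. Since $|F|\le C(|\Psi|^3+|\Psi|^5)$, we get $U\to0$ and $I(N)\ge\omega N$, contrary to Eq. (5).

After translations, a subsequence therefore converges weakly and almost everywhere to a state $\Psi_1$ with $N_1>0$ atoms. Up to $o(1)$, the quadratic quantities $N$ and $K$ split into the contributions of $\Psi_1$ and of the remainder $\Psi^{(j)}-\Psi_1$. So does $U$, by the Brezis–Lieb lemma [15], which applies because $|\nabla_\Psi F|\le C(|\Psi|^2+|\Psi|^4)$.

We adjust the normalization of the remainder with Eq. (3), set $I(0)=0$, and obtain

$$I(N)\ge G[\Psi_1]+I(N-N_1)\ge I(N_1)+I(N-N_1)\ge I(N).$$

Thus $\Psi_1$ is a ground state for $N_1$, and $I(N)=I(N_1)+I(N-N_1)$.

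If $N_1<N$, the same argument for $N-N_1$ atoms gives a second ground state, with $N_2>0$ atoms. With $N_3=N-N_1-N_2$, Lemma 2 and Eq. (4) yield

$$I(N)=I(N_1)+I(N_2)+I(N_3)>I(N_1+N_2)+I(N_3)\ge I(N),$$

a contradiction. Hence $N_1=N$. Both the atom number and $G$ of the remainder tend to zero, and by Eq. (3) so does its $K$. The last statement now follows from Lemma 2. ∎

By the argument of Cazenave and Lions [16], the set of ground states is also dynamically stable. If solutions that conserve $N$ and $G$ could start arbitrarily close to it and later move a fixed distance away, they would supply a minimizing sequence that violates Theorem 1.

## IV. General picture and limit of rapid rotation

### A. The dispersion relation

By Lemma 1, every ground state has finite $E$ and $L$. We call it *centered* if $\int\mathbf r\,n=0$. Let $L_c$ and $L_c'$ be the infimum and the supremum of $L[\Phi]$ over the centered ground states $\Phi$.

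**Theorem 2.** *For all $N>0$ and $\omega>0$ we have $0\le L_c\le L_c'<\infty$, and*

$$E(L)>I(N)+\omega L\quad(0\le L<L_c),\qquad E(L)=I(N)+\omega L\quad(L\ge L_c).\tag{12}$$

*For $L\ge L_c$, states of lowest energy exist. They are exactly the states $T_{\mathbf d}\Phi$, where $\Phi$ is a centered ground state and*

$$L=L[\Phi]+N\omega|\mathbf d|^2.\tag{13}$$

*Proof.* Let $\Phi$ be a centered ground state, with current $\mathbf j=\mathrm{Im}\,\Phi^*\nabla\Phi$. Stationarity of $G$ under $\Phi\to e^{i\mathbf p\cdot\mathbf r}\Phi$ gives $\int\mathbf j=\int\mathbf A\,n=0$. The current of $T_{\mathbf d}\Phi$ is the shift of $\mathbf j+\mathbf A(\mathbf d)n$, which gives Eq. (13).

Every ground state has the form $T_{\mathbf d}\Phi$, so $L_c$ is the infimum of $L$ over all ground states. The identity $G[\Phi^*]=G[\Phi]+2\omega L[\Phi]$ shows that $L_c\ge0$.

We next observe the following.

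(∗) *If $G[\Psi^{(j)}]\to I(N)$ and $L[\Psi^{(j)}]\to\ell$, then some ground state has $L\le\ell$.*

Indeed, $E[\Psi^{(j)}]$ is bounded, so the trap makes a subsequence converge in every $L^p$ with $2\le p<\infty$. The quadratic parts of $G$ and $E$ are weakly lower semicontinuous. The limit is therefore a ground state, and its energy $I+\omega L$ is at most $I+\omega\ell$.

By (∗), the value $L_c$ is attained, and $E(L)=I+\omega L$ is impossible for $L<L_c$. For any state $E\ge I+\omega L$, with equality exactly for ground states. By Eq. (13), these take every value $L\ge L_c$.

It remains to bound $L_c'$. By Theorem 1, any sequence of ground states has a subsequence that converges after translations. Along it, $\mu$ converges to a value below $\omega$, and $V\Psi$ converges in $L^2$. By Eq. (7), the radius $R$ in Eq. (8) may be chosen uniformly. Thus $\int\rho^2n$ stays bounded, and centering only decreases it. The Cauchy–Schwarz inequality

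$$\Big|L-\omega\int\rho^2n\Big|^2\le2K\int\rho^2n$$

then bounds $L[\Phi]$. ∎

In the laboratory frame, $T_{\mathbf d}\Phi$ evolves as $e^{-i\mu t}(T_{\mathbf d}\Phi)(\rho,\theta-\omega t)$. For $L>L_c'$, every state of lowest energy is therefore a rigid droplet that orbits the trap center.

If $L_c=0$, then $E(L)=E(0)+\omega L$ for all $L\ge0$, which is pure center-of-mass rotation. If $L_c>0$, the orbiting droplet carries internal angular momentum and is not a displaced nonrotating state. This is the mixed state.

### B. Rotation at fixed $\Omega$

For $0<\Omega<\omega$, let $\Psi_\Omega$ minimize $E-\Omega L=G+(\omega-\Omega)L$. Complex conjugation shows that $L[\Psi_\Omega]\ge0$. Comparison with a ground state of angular momentum $L_c$ gives

$$0\le G[\Psi_\Omega]-I(N)\le(\omega-\Omega)\left(L_c-L[\Psi_\Omega]\right).$$

Hence $L[\Psi_\Omega]\le L_c$, and $G[\Psi_\Omega]\to I(N)$ as $\Omega\to\omega^-$. With (∗) we conclude that

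$$\lim_{\Omega\to\omega^-}L[\Psi_\Omega]=L_c<\infty.\tag{14}$$

The divergence of $L(\Omega)$ described in Ref. [4] is thus a jump located exactly at $\Omega=\omega$. This agrees with the way $L_c$ is extracted in Ref. [6].

### C. Two independent order parameters

The two components need not share one order parameter [5]. For equal masses, traps, and intraspecies couplings, the interaction is [3]

$$F=\tfrac12\Gamma(n_\uparrow-n_\downarrow)^2+\tfrac12n^2\ln\frac n{\sqrt e},\qquad n=n_\uparrow+n_\downarrow,\qquad\Gamma\ge0.$$

Theorems 1 and 2 and Eq. (14) hold for this model at any fixed $N_\uparrow$ and $N_\downarrow$, with both components translated together. The lower bound in Eq. (3), as well as Eqs. (4) and (5), are unchanged. The proofs need three modifications.

1. In Lemma 1, remove $\epsilon$ atoms from one nonzero component $\sigma$. All second derivatives of $F$ are at most $\Gamma+1+\ln n$, so the remaining droplet has $G\le I-\mu_\sigma\epsilon+O(\epsilon^2)$. The term proportional to $\Gamma$ adds only $O(\epsilon^2)$ to the energy of the Gaussian. Hence $\mu_\sigma<\omega$, and the proof continues with $V_\sigma=\partial F/\partial n_\sigma$.

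2. In Lemma 2, choose a separate phase for each component and average over two independent signs. Equation (10) then holds with $a$ and $b$ the total densities, $c^2=c_\uparrow^2+c_\downarrow^2\le4ab$, and $\kappa=\Gamma+1+\ln4M$. We take $\delta=e^{-\Gamma-2}/4$.

3. In Theorem 1, atom numbers become pairs, and the components of the remainder are renormalized separately. A component whose atom number tends to zero is dropped, since its $L^p$ norms vanish and its $K$ is nonnegative.

## V. Rotational behavior for various values of the atom number

We now return to the symmetric droplet and ask when $L_c$ vanishes.

### A. Droplets of "large" size

**Theorem 3.** *For all $N$ and $\omega$,*

$$\frac{L_c}N>\frac{4N\omega}{9\pi\sqrt e}-1-\frac{\sqrt e}{2\omega}.\tag{15}$$

*Proof.* Take a ground state with $L=L_c$, and define the mean density $\bar n=\int n^2/N$. The dilation $\Psi\to\tau\Psi(\tau\mathbf r)$ preserves $N$ and $L$. Stationarity at $\tau=1$ gives

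$$\tfrac12\omega^2\int\rho^2n=\tfrac12\int|\nabla\Psi|^2+U+\tfrac12N\bar n.$$

Combining this with $G=I(N)$, we find

$$\omega L_c=\omega^2\int\rho^2n-\tfrac12N\bar n-I(N).\tag{16}$$

Equation (5) and $K\ge\omega N$ imply $U<0$. Jensen's inequality gives $U\ge\frac12N\bar n\ln(\bar n/\sqrt e)$, so $\bar n<\sqrt e$.

For any $R$, the Cauchy–Schwarz inequality gives $\int(R^2-\rho^2)n\le R^3(\pi N\bar n/3)^{1/2}$. Optimizing $R$ yields $\int\rho^2n\ge4N^2/(9\pi\bar n)$. Inserting these bounds and Eq. (5) in Eq. (16) proves the claim. ∎

Thus in every trap a sufficiently large droplet has a mixed state, and $L_c$ grows at least as fast as the $N^2$ law of Ref. [6].

### B. Energy in the lowest Landau level

Write $\Psi=\sqrt\lambda\,u(z)$, with $z=\sqrt\omega\,(x+iy)$ and $\lambda=N\omega/\pi$. From here on, integrals are taken with the measure $d^2z/\pi$, so $\|u\|=1$. With $w=|u|^2$ and $H_1=H/\omega$,

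$$\frac GN=\omega+\omega\mathcal K+\frac\lambda4\,\mathcal U_\lambda,\qquad\mathcal K=\langle u,(H_1-1)u\rangle,\qquad\mathcal U_\lambda=2\int w^2\ln\frac{\lambda w}{\sqrt e}.$$

Let $P$ be the projector on the lowest Landau level. Its states are $u=f(z)e^{-|z|^2/2}$ with $f$ entire, and they obey $\max|u|\le\|u\|$. An orthonormal basis is $\phi_m=z^me^{-|z|^2/2}/\sqrt{m!}$.

The energy density is neither convex nor concave. We handle it by combining a level-set estimate of Nicola and Tilli [17] with the known spectrum of three bosons in this level [18]. We derive both for completeness.

**Lemma 3.** *Let $u=Pu$, $\|u\|=1$, and $w_0=\max w$. If $\lambda\le\lambda_*\equiv3/(2\sqrt e)$, then*

$$\mathcal U_\lambda[u]\ge\mathcal U_\lambda[\phi_0]+(1-w_0)^2\ln(\lambda_*/\lambda).\tag{17}$$

*Proof.* Let $\pi S(t)$ be the area of $\{w>t\}$. On this set $\nabla^2\ln w=-4$, so $\oint|\nabla w|=4\pi tS$ on its boundary for almost every $t$. The coarea formula gives $\oint|\nabla w|^{-1}\le-\pi S'$. The Cauchy–Schwarz and isoperimetric inequalities then yield $-tS'\ge1$ for almost every $t<w_0$.

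Under the probability measure $w\,d^2z/\pi$, the variable $w$ therefore has density at least one on $(0,w_0)$. For any nonincreasing function $k$ it follows that

$$\int w\,k(w)\ge\int_0^{w_0}k\,dt+(1-w_0)k(w_0)\ge\int_0^1k\,dt.\tag{18}$$

Set $m_p=p\int w^p$. The choice $k=1-2t$ gives $1-m_2\ge(1-w_0)^2$.

Next consider the three-particle state $f(z_1)f(z_2)f(z_3)$. Let $\Pi_{jl}$ be the orthogonal projector that replaces $z_j$ and $z_l$ by their average, and let $\Pi_{123}$ do the same for all three coordinates. Their expectation values are $m_2$ and $m_3$, respectively.

These projectors do not act on the center of mass. On homogeneous polynomials of degree $\ell$ in the two relative coordinates, $\Pi_{jl}$ is the projector on the unit vector $\zeta_i^\ell/\sqrt{\ell!}$, where $\zeta_i=(2z_i-z_j-z_l)/\sqrt6$. The three vectors have mutual overlap $(-1/2)^\ell$.

The nonzero eigenvalues of $\Pi_{12}+\Pi_{13}+\Pi_{23}$ are therefore among $1+2(-1/2)^\ell$ and $1-(-1/2)^\ell$. These are at most $3/2$ for $\ell\ge1$. For $\ell=0$ the eigenvalue is $3$. Hence $\sum\Pi_{jl}\le\frac32(1+\Pi_{123})$, that is,

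$$2m_2\le1+m_3.\tag{19}$$

Now take $k(t)=2t\ln(3t/2)-\frac32t^2$. It is nonincreasing, since $k'=2[\ln(3t/2)+1-3t/2]\le0$, and $\int_0^1k\,dt=\ln\frac32-1$. Equations (18) and (19) give

$$\mathcal U_{\lambda_*}=\int w\,k(w)+\tfrac12m_3-m_2\ge\ln\tfrac32-\tfrac32=\ln\lambda_*-1.$$

Since $\mathcal U_\lambda=\mathcal U_{\lambda_*}-m_2\ln(\lambda_*/\lambda)$ and $\mathcal U_\lambda[\phi_0]=\ln\lambda-1$, Eq. (17) follows. ∎

### C. Droplets of "small" size

**Theorem 4.** *For every $\lambda_1<\lambda_*$ there is a constant $c>0$ with the following property. If $\lambda\le\lambda_1$ and $\lambda\ln(1/\lambda)\le c\,\omega$, then every ground state is a translate of a nonrotating state, and $L_c=L_c'=0$.*

This covers small $N$ at any fixed $\omega$. It also covers any fixed $N\omega<3\pi/(2\sqrt e)$ in a sufficiently strong trap.

*Proof.* Consider ground states along any sequence of parameters with $\lambda\le\lambda_1$ and $\epsilon=\lambda\ln(1/\lambda)/\omega\to0$. The number $\beta=1/\ln(1/\lambda)$ is bounded. The states minimize

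$$\epsilon^{-1}\mathcal K+\tfrac\beta4\,\mathcal U_\lambda=\epsilon^{-1}\mathcal K+\tfrac12\int w^2\Big(\beta\ln\frac w{\sqrt e}-1\Big).$$

By the Gagliardo–Nirenberg inequality, the last term is at least $-C(1+\mathcal K)$. Comparison with $\phi_0$ gives $\mathcal K=O(\epsilon)$. Hence $u$ differs from $v=Pu/\|Pu\|$ by $o(1)$ in the energy norm of $H_1$.

The factor $\beta\ln(\lambda_*/\lambda)$ is bounded away from zero. The same comparison and Lemma 3 therefore give $\epsilon^{-1}\mathcal K\to0$ and $\max|v|\to1$. Translate the maximum of $|v|$ to the origin and make $v(0)>0$. Then $\langle\phi_1,u\rangle=0$ and $u\to\phi_0$.

The equation for $u$ is

$$\epsilon^{-1}(H_1-1)u+(\beta\ln w-1)\,w\,u=\nu u,\qquad\nu=-\tfrac12-\tfrac\beta4+o(1).\tag{20}$$

It implies $\|H_1(1-P)u\|=O(\epsilon)$. The kernel of $H_1^{-1}$ is bounded by an $L^2$ function, as in Lemma 1, so $(1-P)u\to0$ uniformly. Consequently $u\to\phi_0$ uniformly.

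For any angle $\vartheta$, the rotated state $u(e^{i\vartheta}z)$ also solves Eq. (20), with the same $\nu$. The difference $h=u(e^{i\vartheta}z)-u(z)$ is orthogonal to $\phi_0$ and $\phi_1$. We subtract the two equations and take the real inner product with $h$. The nonlinear term is continuously differentiable, so, uniformly in $\vartheta$,

$$\epsilon^{-1}\mathcal K[h]+Q[h]=o(1)\|h\|^2,\tag{21}$$

where

$$Q[h]=\int\Big\{\Big[\tfrac12+\tfrac\beta4-(1+\beta|z|^2)e^{-|z|^2}\Big]|h|^2+2(\beta-1-\beta|z|^2)(\mathrm{Re}\,\phi_0h)^2\Big\}.$$

This form is bounded on $L^2$. On the span of the $\phi_m$ with $m\ge2$ it is diagonal, with entries

$$q_m=\tfrac12(1-2^{1-m})+\tfrac\beta4(1-m\,2^{1-m})\ge\tfrac14.$$

Thus $Q[h]\ge\frac18\|Ph\|^2-C\|(1-P)h\|^2$, while $\mathcal K[h]\ge2\|(1-P)h\|^2$. For small $\epsilon$, Eq. (21) forces $h=0$.

The state $u$ is then axially symmetric, centered, and has $L=0$. Its energy $E$ equals $I(N)$, which does not exceed the energy of a nonrotating state. It is therefore itself a nonrotating state. ∎

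### D. Onset of vortices in a strong trap

**Theorem 5.** *Fix $N\omega>\pi$. For all sufficiently large $\omega$, every ground state contains a vortex, i.e., a zero enclosed by a loop with positive phase winding. Moreover, $L_c>0$.*

*Proof.* The arguments of Sec. III also apply to $G$ restricted to the lowest Landau level, because the trial states used there stay in that level. The equation becomes $(\omega-\mu)\Psi=-P(V\Psi)$, again with $\mu<\omega$. The Gaussian modulus of the kernel of $P/(\omega-\mu)$ replaces $g$, and analyticity replaces unique continuation. Minimizing sequences of $\mathcal U_\lambda$ in this level are therefore compact up to translations.

Let $\omega\to\infty$ at fixed $\lambda>1$. As in the previous proof, $\mathcal K=O(1/\omega)$ and $(1-P)u\to0$ uniformly, and $Pu/\|Pu\|$ is a minimizing sequence. After translations, a subsequence of the ground states converges uniformly to a minimizer $v=fe^{-|z|^2/2}$ of $\mathcal U_\lambda$.

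Suppose that $f$ has no zeros. Since $|f|\le e^{|z|^2/2}$, Hadamard's factorization theorem makes it the exponential of a polynomial of degree at most two. After a translation and a rotation, $f\propto e^{sz^2/2}$ with $0\le s<1$. Set $\tau=\sqrt{1-s^2}$ and $\sigma=s/(2\tau^2)$. Gaussian integration gives

$$\int w^pe^{\alpha z}=\frac{\tau^{p-1}}p\,e^{\sigma\alpha^2/p},\qquad\mathcal U_\lambda=\tau\left[\ln(\lambda\tau)-1\right].\tag{22}$$

At $\tau=1$ we have $d\mathcal U_\lambda/d\tau=\ln\lambda>0$. A quadrupole deformation thus lowers the energy of the round Gaussian, so $s>0$.

Testing the equation for $v$ against $e^{\alpha z}v$ shows that $\int w^2\ln(\lambda w)e^{\alpha z}$ is a constant multiple of $\int we^{\alpha z}$. By Eq. (22), this means

$$\ln(\lambda\tau)-\tfrac12-\tfrac14\sigma\alpha^2=\text{const}\times e^{\sigma\alpha^2/2}\quad\text{for all }\alpha,$$

which is impossible for $\sigma>0$.

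Hence $f$ has a zero, and $v$ has positive winding on a small circle around it. By uniform convergence, the ground states have the same winding on that circle. Every sequence $\omega\to\infty$ has such a subsequence, which proves the first claim.

If $L_c$ were zero, some ground state would be a nonrotating state, and such a state has no zeros. ∎

The estimate $N\omega\approx4$ of Ref. [4] compares $\phi_0$ with $\phi_1$. It misses the quadrupole deformation of Eq. (22), which sets in already at $N\omega=\pi$.

## VI. Physical units and experimental relevance

In the units of Ref. [4], $N$ is measured in multiples of $N_0=\ln^2(a_{\uparrow\downarrow}/a)/4\pi$, where $a$ and $a_{\uparrow\downarrow}$ are the two-dimensional scattering lengths. For the parameters considered there, $N_0\approx50$.

Theorems 1–3 place no restriction on the parameters, so they include the weak traps of experimental interest. By Eq. (13), the orbit radius in the mixed state is $a_{\rm osc}\sqrt{\ell-\ell_{\rm int}}$. Here $a_{\rm osc}$ is the oscillator length, and $\ell$ and $\ell_{\rm int}$ are the total and internal angular momenta per atom, in units of $\hbar$.

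The constants in Eq. (15) are crude. At $\omega=0.05$ the bound becomes positive near $N=4100$, whereas Ref. [4] finds the transition near $N=99$.

The window $2.86\lesssim N\omega\le\pi$ refers to $\omega\gg1$. It does not conflict with the numerical threshold $N\omega\approx4.9$ at $\omega=0.05$. In such strong traps it is a statement about Eq. (1), whose local Lee-Huang-Yang term may itself need corrections [7].

## VII. Summary and comparison with contact interactions

We have proved that a harmonically trapped two-dimensional droplet that rotates at the trap frequency has a bound ground state for every $N$ and $\omega$. As a result, its dispersion relation is exactly linear beyond a finite $L_c$. There, all states of lowest energy are center-of-mass excitations of droplets with bounded internal angular momentum. The same holds for two independent components.

The comparison with contact interactions rests on the sign of $F''$ at low density. In a repulsive gas it is positive, no ground state exists at $\Omega=\omega$, and $L(\Omega)$ diverges. In a droplet it is negative, and this suffices for binding, whatever the arrangement of vortices in the interior. Small droplets have $L_c=0$, as in the attractive gas of Ref. [2], while large ones have $L_c$ at least of order $N^2$.

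Several questions remain open. We have not closed the window for the strong-trap threshold, although the quadrupole instability suggests that its value is $\pi$. Our upper bound on $L_c$ is not explicit. Finally, we have proved that the mixed state contains vortices only in a strong trap. For large droplets in other traps, we have shown that it carries internal angular momentum, but we have not determined its vortex structure.
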